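\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\def\eps{\varepsilon}
\def\pa{\partial}
\def\na{\nabla}
\def\RR{\mathbb R}

\title{The optimal local convexity estimate for transportation potentials with rough measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider convex functions that satisfy a one-sided Monge-Amp\`ere inequality between two measures which are controlled by the Lebesgue measure only above a scale $h$. In the plane, Jabin, Mellet and Molina-Fructuoso proved that the flat parts of such a function have length $O(|\log h|^{-1/8})$. We prove the optimal form of their estimate. The exponent $1/8$ becomes $1$, the constant in front of the logarithm is sharp, and no smallness condition is needed. For absolutely continuous measures, this improves the Aleksandrov-Heinz estimate, whose exponent is $1/2$. We also find the optimal estimate along subspaces of dimension $d\geq n/2$ in $\RR^n$. When $d=n/2$, the sharp constant is determined by the Monge-Amp\`ere eigenvalue of a ball. The proof rests on a comparison argument for the partial Legendre transform which remains valid for discrete measures.
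\end{abstract}

\section{Introduction}
\subsection{A Monge-Amp\`ere inequality for rough measures}

Let $\Omega\subset\RR^n$ be open and let $\mu,\nu$ be non-negative Radon measures. We study convex functions $\psi:\RR^n\to\RR$ such that
\begin{equation}\label{eq:ineq}
\mu(A)\leq\nu(\pa\psi(A))\qquad\mbox{for all compact sets }A\subset\Omega,
\end{equation}
where $\pa\psi$ is the subdifferential. Any Kantorovich potential for the quadratic cost between $\mu$ and $\nu$ has this property, since an optimal plan is carried by the graph of $\pa\psi$. Following Jabin, Mellet and Molina-Fructuoso \cite{JMM}, we impose one bound on each measure, and only above a given scale.

\begin{assumption}\label{ass}
There are $\lambda_1,\lambda_2>0$ and $h_1,h_2\geq0$ such that
\[
\mu(R)\geq |R|/\lambda_1\qquad\mbox{and}\qquad \nu(R'\cap\pa\psi(\Omega))\leq\lambda_2|R'|
\]
for all closed rectangular boxes $R\subset\Omega$ with sides at least $h_1$ and $R'\subset\RR^n$ with sides at least $h_2$.
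\end{assumption}

Throughout the paper we write
\[
\lambda=\lambda_1\lambda_2,\qquad h=h_1+\lambda^{1/n}h_2 .
\]
If $h=0$, then $\det D^2\psi\geq1/\lambda$ in the Alexandrov sense, and in the plane $\psi$ is strictly convex. If $h>0$, both measures may be sums of Dirac masses and $\psi$ may be piecewise affine. Our goal is to determine how close to affine $\psi$ can be along a segment or a disc, with no condition on $\pa\Omega$.

\medskip
{\bf Outline of the paper:} The planar estimate is stated in Section \ref{sec:plane}. Its extension to higher dimensions and its optimality are stated in Section \ref{sec:high}, and Section \ref{sec:ref} discusses earlier work. The estimates are proved in Sections \ref{sec:proof} and \ref{sec:cor}, and the examples are built in Section \ref{sec:ex}. The appendices treat two ordinary differential equations and the easier case $d>n/2$.

\subsection{Local convexity and regularity in the plane}\label{sec:plane}

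Let $n=2$. Given a segment $[X_0,X_1]$ of length $2\ell>0$, denote by $U_\delta$ its open $\delta$-neighborhood and set
\[
\eps=\max_{s\in[0,1]}\big[(1-s)\psi(X_0)+s\psi(X_1)-\psi((1-s)X_0+sX_1)\big].
\]
Let $K\geq\mathrm{diam}\,\pa\psi(U_\delta)$ and $\gamma=\max\{\eps/K,h_1,\ell h_2/K\}$. Up to numerical factors in the definition of $\gamma$, the main result of \cite{JMM} (Theorem 1.2 there) is
\begin{equation}\label{eq:old}
\ell^8\log(1+\delta/\gamma)\leq C\lambda^4K^8,
\end{equation}
under the conditions $\ell\geq2h_1$, $\ell^2\geq C\lambda Kh_2$ and $\gamma\leq\delta/2$. We prove the following.

\begin{theorem}[Optimal strict convexity in the plane]\label{th:plane}
There is a universal constant $c>0$ with the following property. If $\psi:\RR^2\to\RR$ is convex, \eqref{eq:ineq} and Assumption \ref{ass} hold, and $U_\delta\subset\Omega$, then
\begin{equation}\label{eq:plane}
\frac{\sqrt\lambda\,\eps}{\ell}+h_1+\sqrt\lambda\,h_2\ \geq\ c\,\delta\,\exp\Big(-\frac\pi4\,\frac{\sqrt\lambda\,K}{\ell}\Big).
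\end{equation}
\end{theorem}

Some remarks are in order.
\begin{enumerate}
\item The left side of \eqref{eq:plane} is at most $(1+2\sqrt\lambda K/\ell)\gamma$. For $\ell\leq\sqrt\lambda K$ we thus get
\[
\ell\,\log(1+\delta/\gamma)\leq C\sqrt\lambda\,K
\]
in place of \eqref{eq:old}. The range $\ell\gg\sqrt\lambda K$ is governed by a simple volume count (Proposition \ref{prop:large} with $d=m=1$).
\item Only the value of $c$ can be improved. The constant $\pi/4$ cannot be lowered, and \eqref{eq:plane} is attained up to a constant factor with any two of $\eps,h_1,h_2$ equal to zero. See Theorem \ref{th:opt} and Section \ref{sec:conseq}.
\item Assumption \ref{ass} is used only for the cubes of one grid (Lemma \ref{lem:grid}). The theorem therefore also applies, with no loss in $\lambda$, to Dirac masses of weights $h_1^2/\lambda_1$ and $\lambda_2h_2^2$ on square lattices of steps $h_1$ and $h_2$.
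\end{enumerate}

The next statement replaces the exponent $1/8$ in \cite[Corollaries 1.3 and 1.4]{JMM} by the optimal exponent $1$.

\begin{corollary}[Flat parts and regularity of $\psi^*$]\label{cor}
In the setting of Theorem \ref{th:plane}, let $z_i\in\pa\psi(X_i)$ and $\zeta=\sqrt\lambda\,|z_0-z_1|+h$. If $\psi$ is affine on $[X_0,X_1]$, one may take $\zeta=h$ instead. Then $\zeta>0$, and if $\zeta<c\delta$,
\begin{equation}\label{eq:cor}
|X_0-X_1|\leq\frac{\pi\sqrt\lambda\,K}{2\log(c\delta/\zeta)} .
\end{equation}
In particular, let $h=0$, let $\Omega$ be bounded and convex, and let $\Omega^\delta$ be the set of points of $\Omega$ at distance more than $\delta$ from $\pa\Omega$. Then the Legendre transform $\psi^*$ is differentiable on $\pa\psi(\Omega^\delta)$, and its gradient has there the modulus of continuity $O(1/|\log|z_0-z_1||)$ given by \eqref{eq:cor}.
\end{corollary}

\subsection{Higher dimensions and optimality}\label{sec:high}

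We write points of $\RR^n=\RR^d\times\RR^m$ as $X=(x,t)$ and slopes as $z=(q,p)$. Let $Q=B^d_\ell\times B^m_\delta$ be a product of open balls centered at the origin. We assume that, after subtraction of an affine function,
\begin{equation}\label{eq:L}
\psi(x,t)\leq L|t|\quad\mbox{in }Q,\qquad\mbox{and we set}\quad\eps=-\inf_{|x|<\ell}\psi(x,0)\geq0.
\end{equation}
This holds for instance if $\psi(\cdot,0)\leq0$ on $B^d_\ell$ and $|p|\leq L$ on $\pa\psi(Q)$.

For $d<n/2$ no estimate is possible, since solutions of $\det D^2\psi\geq1$ can be affine on a $d$-dimensional disc \cite{Caf}. The delicate case is $d=m=n/2$. Let $\ell_d$ be the radius of the ball of $\RR^d$ on which the radial concave solution of
\begin{equation}\label{eq:phi}
\det(-D^2\phi)=\phi^d,\qquad\phi(0)=1
\end{equation}
is positive. This is the ball whose Monge-Amp\`ere eigenvalue \cite{Lions} equals $1$. Define
\[
E_d(\kappa)=(1+\kappa)^{\frac{d(d-1)}{(d+1)^2}}\exp\Big(\frac{d+1}{2d}\,\kappa^{\frac{2d}{d+1}}\Big).
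\]
For $d=1$ we have $\phi=\cos$, $\ell_1=\pi/2$ and $E_1(\kappa)=e^\kappa$.

\begin{theorem}[The critical dimension]\label{th:crit}
Let $n=2d$ and $Q\subset\Omega$. If $\psi$ is convex and \eqref{eq:ineq}, \eqref{eq:L} and Assumption \ref{ass} hold, then
\begin{equation}\label{eq:crit}
\frac{\lambda^{1/n}\eps}{\ell\,\delta}+\frac h\delta+\frac{h^2}{\ell^2}\ \geq\ \frac{c}{E_d(\kappa)},\qquad\mbox{where }\ \kappa=\frac{\ell_d\,\lambda^{1/n}L}{\ell},
\end{equation}
and $c>0$ depends only on $d$.
\end{theorem}

When $\delta\leq\ell$ the term $h^2/\ell^2$ can be dropped, because it is at most $h/\delta$ unless $h/\delta\geq1$. In that range the estimate is optimal for large $\kappa$, including the power of $\kappa$ in front of the exponential.

\begin{theorem}[Optimality]\label{th:opt}
Let $n=2d$. There are $C$ and $\kappa_0$, depending only on $d$, with the following property. Let $\lambda_1,\lambda_2,\ell,L>0$ be such that $\kappa\geq\kappa_0$, let $0<\delta\leq\ell$, and put $\Gamma=C\delta/E_d(\kappa)$. Then each of the following is realized by some $(\psi,\mu,\nu)$ satisfying the hypotheses of Theorem \ref{th:crit} with $\Omega=Q$:
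\begin{itemize}
\item[(i)] $h_1=h_2=0$ and $\lambda^{1/n}\eps/\ell\leq\Gamma$;
\item[(ii)] $\eps=h_1=0$ and $\lambda^{1/n}h_2\leq\Gamma$;
\item[(iii)] $\eps=h_2=0$ and $h_1\leq\Gamma$.
\end{itemize}
In all three examples, $|p|\leq L$ and $|q|\leq C\lambda^{-1/n}\delta$ on $\pa\psi(Q)$.
\end{theorem}

For $d>n/2$ the optimal estimate is a power law with a short proof. We give it in Appendix \ref{app:large}, so that every $d$ is accounted for.

\subsection{Brief overview of the literature}\label{sec:ref}

For $\det D^2\psi\geq1/\lambda$ in the plane, strict convexity goes back to Aleksandrov \cite{Al} and Heinz \cite{He}. The quantitative form of their argument gives $\ell^2\log(1+\delta/\gamma)\leq C\lambda K^2$; see \cite[Theorem 1.5]{JMM} and also \cite[Lemma 2.5]{Liu}. Theorem \ref{th:plane} thus improves the classical bound even for smooth subsolutions.

Two earlier results point to the exponent $1$. For solutions of the equation $\det D^2\psi=1$, Warren and Yuan \cite{WY} bound the Hessian by the exponential of a multiple of the gradient, and this dependence is optimal (see \cite{MS} for an example). For the reverse inequality $\det D^2u\leq1$, Mooney \cite{Mo2} proved an optimal result on the propagation of singularities of the form $|x_2|/|\log x_2|$.

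In higher dimensions, Caffarelli \cite{Caf} showed that a subsolution cannot be affine on a set of dimension $d\geq n/2$; see \cite{Mo1} for a short proof and \cite{Nie} for a recent boundary version. For smooth functions and $d=n/2$, \cite[Theorem 1.6]{JMM} bounds $\log(\delta/\gamma)$ by a multiple of $\kappa^n$. Theorem \ref{th:crit} shows that the true power is $2n/(n+2)$. The extension to rough measures in higher dimensions was raised as a question in \cite{JMM}. Jabin and Mellet \cite{JM} later proved H\"older and Sobolev estimates for rough measures in all dimensions. They assume two-sided bounds on both measures and that sections stay inside the domain, and their results do not apply under the one-sided local hypotheses used here.

The proof of \eqref{eq:old} estimates a double integral, because the usual comparison principle fails for discrete measures. We show instead that comparison survives above the discrete scale, through a quantitative version of the standard proof that Alexandrov subsolutions are viscosity subsolutions \cite{Gu}. We apply it to the partial Legendre transform. This transform is a classical tool; see \cite{Liu} in the plane, \cite{SW} for the transformed equation in higher dimensions, and \cite{HH} for its use in the construction of barriers.

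\section{Proof of Theorems \ref{th:plane} and \ref{th:crit}}\label{sec:proof}
\subsection{Preliminaries}

From now on, $c$ and $C$ are positive constants that depend only on the dimension, and $\bar B_r$ is the closed ball of radius $r$ centered at $0$.

\begin{lemma}\label{lem:grid}
Assume \eqref{eq:ineq} and Assumption \ref{ass}, and let $r_i>\sqrt n\,h_i$ for $i=1,2$. If $A$ is compact and $A+\bar B_{r_1}\subset\Omega$, then
\[
|A|\leq\lambda\,\big|\pa\psi(A+\bar B_{r_1})+\bar B_{r_2}\big|.
\]
\end{lemma}
\begin{proof}
Tile $\RR^n$ by cubes of diameter $r_1$, translated so that their faces are $\mu$-negligible. The cubes that meet $A$ lie in $A'=A+\bar B_{r_1}$, so $|A|\leq\lambda_1\mu(A')\leq\lambda_1\nu(\pa\psi(A'))$. Now cover the compact set $\pa\psi(A')$ by the cubes of a grid of diameter $r_2$ that meet it. This gives $\nu(\pa\psi(A'))\leq\lambda_2|\pa\psi(A')+\bar B_{r_2}|$.
\end{proof}

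For $r>0$, we call a convex function $\psi:\RR^n\to\RR$ an \emph{$r$-subsolution} in an open set $O$ if
\begin{equation}\label{eq:rsub}
|A|\leq\big|\pa\psi(A+\bar B_r)+\bar B_r\big|\quad\mbox{for all compact $A$ with }A+\bar B_r\subset O.
\end{equation}
This property is preserved by translations, by the addition of affine functions and by increasing $r$.

In the rest of this section $n=2d$. If $\psi$ is an $r$-subsolution and $a>0$, then
\begin{equation}\label{eq:scal}
a^{-1}\psi(x,at)\ \mbox{ is an $r\max(1,1/a)$-subsolution}
\end{equation}
in the corresponding domain. Indeed, points and slopes are transformed by the maps $(x,t)\mapsto(x,t/a)$ and $(q,p)\mapsto(q/a,p)$. These have the same determinant, and both have norm $\max(1,1/a)$.

Given a ball $T\subset\RR^d$, the partial Legendre transform of $\psi$ is
\begin{equation}\label{eq:w}
w(x,p)=\sup_{t\in T}\big(p\cdot t-\psi(x,t)\big).
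\end{equation}
It is continuous, convex in $p$ and concave in $x$, and
\begin{equation}\label{eq:dual}
\psi(x,t)=\sup_{p\in\RR^d}\big(p\cdot t-w(x,p)\big)\qquad\mbox{for }t\in T.
\end{equation}
For smooth, uniformly convex $\psi$ one has $\det D^2\psi=\det(-w_{xx})/\det w_{pp}$. The equation $\det D^2\psi=1$ therefore has the separated solution $w=\phi(x)F(p)$, where $\phi$ solves \eqref{eq:phi} and $F$ is the radial convex solution of
\[
\det D^2F=F^d\ \mbox{ in }\RR^d,\qquad F(0)=1 .
\]
In the plane this solution is $\cos x\cosh p$. We also write $F(s)$ and $F'(s)$ for the profile of $F$ and its derivative at $s=|p|$. The following facts are proved in Appendix \ref{app:ode}.

\begin{lemma}\label{lem:ode}
The function $\phi$ is smooth and concave on $\bar B_{\ell_d}$, and $F$ is smooth on $\RR^d$. With $\theta=\frac{d-1}{d+1}$, we have
\begin{gather*}
F\geq ce^{cs},\qquad F'\leq s^\theta F,\qquad\na F\otimes\na F\leq F\,D^2F,\\
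D^2F\geq\frac{cF}{1+s}\,I,\qquad|D^2F|+|D^3F|\leq C(1+s)^CF .
\end{gather*}
Moreover $(1+s)^\theta F(s)$ is comparable to $E_d(s)$ for $s\geq0$, and $F'(s)$ is comparable to $E_d(s)$ for $s\geq1$.
\end{lemma}

\subsection{Proof of the theorems}

The argument has two steps. The first says that $w$ cannot be touched from below by a strict barrier unless $r$ is large in terms of that barrier. It is essential that the dependence be polynomial.

\begin{proposition}\label{prop:touch}
There is $N=N(d)\geq1$ with the following property. Let $\psi$ be an $r$-subsolution in a product of open balls $U\times T$, and define $w$ by \eqref{eq:w}. Let $\Theta\geq2$, and let $V$ be $C^3$ on $\mathcal B=B_{1/\Theta}(x_0)\times B_{1/\Theta}(p_0)$. Assume that:
\begin{itemize}
\item[(a)] $B_{1/\Theta}(x_0)\subset U$ and $B_{1/\Theta}(V_p(x_0,p_0))\subset T$;
\item[(b)] $w-V$ attains its minimum over $\mathcal B$ at $(x_0,p_0)$;
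\item[(c)] $|D^2V|+|D^3V|\leq\Theta$ in $\mathcal B$;
\item[(d)] at $(x_0,p_0)$ we have $V_{xx}\leq0$, $V_{pp}\geq\Theta^{-1}I$ and
\[
(\det V_{pp})^{1/d}\geq(\det(-V_{xx}))^{1/d}+\Theta^{-1}.
\]
\end{itemize}
Then $r\geq\Theta^{-N}$.
\end{proposition}

The second step applies this to a perturbation of $\phi(x)F(p)$.

\begin{proposition}\label{prop:barrier}
Let $\psi$ be an $r$-subsolution in $B_{\ell_d}\times B_\delta$, with $\psi\leq\kappa|t|$ in this set for some $\kappa\geq0$. Then
\[
\frac{-\psi(0)}\delta+\frac r\delta+r^2\geq\frac c{E_d(\kappa)} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Put $s=\ell/\ell_d$ and
\begin{equation}\label{eq:norm}
\hat\psi(X)=\lambda^{1/n}s^{-2}\psi(sX).
\end{equation}
By Lemma \ref{lem:grid}, $\hat\psi$ is an $r$-subsolution in $B_{\ell_d}\times B_{\delta/s}$ for every $r>\sqrt n\,h/s$. It satisfies $\hat\psi\leq\kappa|t|$ there, and $-\hat\psi(0)\leq\lambda^{1/n}\eps/s^2$. Apply Proposition \ref{prop:barrier} and let $r$ decrease to $\sqrt n\,h/s$.
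\end{proof}

\begin{proof}[Proof of Theorem \ref{th:plane}]
After a rigid motion, the endpoints of the segment are $(\pm\ell,0)$, and then $Q\subset U_\delta$. Subtracting an affine function, we may assume that $\psi(\pm\ell,0)=0$ and that $|p|\leq K/2$ on $\pa\psi(U_\delta)$. Then \eqref{eq:L} holds with $L=K/2$, the two definitions of $\eps$ agree, and $\kappa=\pi\sqrt\lambda K/(4\ell)$. By Theorem \ref{th:crit}, either \eqref{eq:plane} holds or $h\geq c\,\ell e^{-\kappa/2}$.

In the second case we may assume $h\leq\delta/6$, since \eqref{eq:plane} is trivial otherwise. Lemma \ref{lem:grid} with $A=\bar B_{\delta/2}$ and $r_1=\sqrt\lambda\,r_2=\delta/4$ gives $\delta/2\leq\sqrt\lambda K+\delta/4$. Hence $\delta\leq6\kappa\ell$, and
\[
h\geq c\,\delta\,\kappa^{-1}e^{-\kappa/2}\geq c\,\delta\,e^{-\kappa}.\qedhere
\]
\end{proof}

\subsection{Comparison above the discrete scale: Proof of Proposition \ref{prop:touch}}

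We start with paraboloids in the original variables.

\begin{lemma}\label{lem:par}
There is $N_0=N_0(n)$ with the following property. Let $\Theta\geq2$, and let $M$ be a symmetric matrix with $\Theta^{-1}I\leq M\leq\Theta I$ and $\det M\leq1-\Theta^{-1}$. If $\psi$ is an $r$-subsolution in $B_{1/\Theta}$ and $0\leq\psi\leq\frac12MX\cdot X$ there, then $r\geq\Theta^{-N_0}$.
\end{lemma}

\begin{proof}
Let $P(X)=\frac12\big(1+\frac1{4n\Theta}\big)MX\cdot X$ and $g=P-\psi$. Then
\begin{equation}\label{eq:g}
\det D^2P\leq e^{-1/(2\Theta)},\qquad\frac{|X|^2}{8n\Theta^2}\leq g(X)\leq\Theta|X|^2\quad\mbox{in }B_{1/\Theta}.
\end{equation}
Put $\rho=1/(2\Theta)$. For $X\in\bar B_\rho$ and $z\in\pa\psi(X)$, comparing $\psi(X)$ with $\psi(X+|X|z/|z|)$ gives $|z|\leq2\Theta|X|$. The same bound holds for $\na P$, so $g$ is $2$-Lipschitz on $\bar B_\rho$. Define
\[
A_s=\{X\in\bar B_\rho\,;\ g(X)\leq s\},\qquad\rho_0=\frac1{16\Theta^3},\qquad s_0=\frac{\rho_0^2}{16n\Theta^2}.
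\]
By \eqref{eq:g}, $A_{2s_0}\subset\bar B_{\rho_0}$. We may assume $r\leq s_0/3$, since the conclusion holds otherwise. We claim that
\begin{equation}\label{eq:incl}
\pa\psi(A_s+\bar B_r)+\bar B_r\subset\na P(A_{s+3r})\qquad\mbox{for }s\leq2s_0 .
\end{equation}
Let $X\in A_s$, $|X'-X|\leq r$, $z'\in\pa\psi(X')$ and $|z-z'|\leq r$, and define $Y$ by $\na P(Y)=z$. We have $|X'|\leq2\rho_0$, hence $|z|\leq5\Theta\rho_0$ and $|Y|\leq5\Theta^2\rho_0\leq\rho$. By the convexity of $P$ and of $\psi$,
\[
P(Y)\leq P(X')+z\cdot(Y-X'),\qquad\psi(Y)\geq\psi(X')+z'\cdot(Y-X').
\]
Therefore $g(Y)\leq g(X')+r|Y-X'|\leq s+3r$, which proves \eqref{eq:incl}.

From \eqref{eq:rsub}, \eqref{eq:g} and \eqref{eq:incl} we get $|A_s|\leq e^{-1/(2\Theta)}|A_{s+3r}|$ for $s\leq2s_0$. Iterating $k=\lfloor s_0/(3r)\rfloor$ times gives $|A_{s_0}|\leq e^{-k/(2\Theta)}|A_{2s_0}|$. On the other hand, $A_{s_0}$ contains the ball of radius $(s_0/\Theta)^{1/2}$, so $|A_{2s_0}|\leq(16n\Theta^3)^{n/2}|A_{s_0}|$. Thus $k\leq n\Theta\log(16n\Theta^3)$, and $r\geq s_0/(3k+3)\geq\Theta^{-N_0}$.
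\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:touch}]
We translate $x$ and $t$, add an affine function to $\psi$, change $V$ accordingly and add a constant to it. In this way we may assume that $x_0=p_0=0$, that $w$, $V$ and $DV$ vanish at the origin, and that $U$ and $T$ contain $B_{1/\Theta}$. Let $\rho=\Theta^{-k}$, with $k\geq2$ to be chosen, and set
\[
\mathsf A=-V_{xx}(0)+\Theta\rho I,\qquad\mathsf B=V_{px}(0),\qquad\mathsf C=V_{pp}(0)-\Theta\rho I.
\]
By (b), (c) and Taylor's formula,
\begin{equation}\label{eq:taylor}
w(x,p)\geq-\tfrac12\mathsf Ax\cdot x+\mathsf Bx\cdot p+\tfrac12\mathsf Cp\cdot p\qquad\mbox{for }|x|,|p|\leq\rho.
\end{equation}
By (d), $\det V_{pp}-\det(-V_{xx})\geq\Theta^{-d}$ at the origin. We can therefore fix $k=k(d)$ so large that
\[
\Theta\rho I\leq\mathsf A\leq2\Theta I,\qquad\frac1{2\Theta}I\leq\mathsf C\leq\Theta I,\qquad\frac{\det\mathsf A}{\det\mathsf C}\leq1-\frac12\Theta^{-2d}.
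\]

The function $w(\cdot,0)$ is concave, vanishes at $0$, and is at least $-\Theta|x|^2$ near $0$. Hence $w(\cdot,0)\leq0$, which means that $\psi\geq0$ in $U\times T$.

Now let $|x|,|t|\leq\rho'=\rho/(20\Theta^2)$. The concave function $p\mapsto p\cdot t-w(x,p)$ is non-negative at $p=0$. On the sphere $|p|=\rho$ it is at most $3\Theta\rho\rho'-\rho^2/(4\Theta)<0$, by \eqref{eq:taylor}. So the supremum in \eqref{eq:dual} is attained in $B_\rho$, and \eqref{eq:taylor} gives
\[
0\leq\psi(x,t)\leq\tfrac12\mathsf Ax\cdot x+\tfrac12\mathsf C^{-1}(t-\mathsf Bx)\cdot(t-\mathsf Bx).
\]
The Hessian $M$ of the right side has determinant $\det\mathsf A/\det\mathsf C$. Since $|\mathsf B|\leq\Theta$, both $|M|$ and $|M^{-1}|$ are bounded by a fixed power of $\Theta$. We conclude by Lemma \ref{lem:par}, with $\Theta$ replaced by $\Theta^{k'}$ for a large $k'=k'(d)$.
\end{proof}

\subsection{The barrier: Proof of Proposition \ref{prop:barrier}}

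Let $N$ be given by Proposition \ref{prop:touch}, and set
\[
\alpha=\frac1{4N},\qquad\beta=\Big(1-\frac\alpha2\Big)^{1/2},\qquad\eta=(1+\kappa)^{-\theta},\qquad\kappa'=\kappa+2\eta.
\]
Since $F'\leq s^\theta F$, we have $F(\kappa')\leq CF(\kappa)\leq C\eta E_d(\kappa)$. We can thus fix $c_0=c_0(d)>0$ such that $b=c_0\delta/E_d(\kappa)$ satisfies
\begin{equation}\label{eq:b}
bF(\kappa')\leq\delta\eta/4 .
\end{equation}
On $D=\bar B_{\ell_d}\times\bar B_{\kappa'}$ we consider the barrier
\[
W(x,p)=b\Big[\phi(x)F(p)-\tfrac12\phi(\beta x)F(p)^{1-\alpha}\Big].
\]
The second term makes the barrier strict and keeps contact points away from $|x|=\ell_d$. Its relative size decays as $|p|$ grows, which is why it costs only a constant factor.

Define $w$ by \eqref{eq:w} with $T=B_\delta$. The bound $\psi\leq\kappa|t|$ gives
\begin{equation}\label{eq:wlow}
w(x,p)\geq\delta\max(|p|-\kappa,0)\qquad\mbox{for }|x|\leq\ell_d.
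\end{equation}

Suppose first that $w\geq W$ on $D$. Then $w(0,p)\geq b/2$ for $|p|\leq\kappa'$. By \eqref{eq:b} and \eqref{eq:wlow}, the same bound holds for $|p|>\kappa'$. So \eqref{eq:dual} gives $-\psi(0)\geq b/2$, and we are done.

Otherwise $w-W$ has a negative minimum over $D$ at some point $(x_0,p_0)$. Put
\[
F_0=F(p_0),\qquad\tau=\tfrac12\phi(\beta x_0)F_0^{-\alpha},\qquad a=bF_0,\qquad V=W/a .
\]
Since $W>w\geq0$ at this point, and by \eqref{eq:b} and \eqref{eq:wlow},
\begin{equation}\label{eq:contact}
\phi(x_0)>\tau\geq cF_0^{-\alpha},\qquad|p_0|<\kappa+\eta.
\end{equation}
The partial Legendre transform of $a^{-1}\psi(x,at)$ over $T=B_{\delta/a}$ is $w/a$. We check the hypotheses of Proposition \ref{prop:touch} for this function and for $V$, with
\[
\Theta=C_1F_0^{2\alpha}
\]
and $C_1=C_1(d)$ large. We use repeatedly that any fixed power of $1+|p_0|$ is bounded by $CF_0^\alpha$.

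\medskip
\noindent\emph{Conditions (a) and (b).} By \eqref{eq:contact}, $\ell_d-|x_0|\geq cF_0^{-\alpha}$. Also $\kappa'-|p_0|\geq\max(\eta,\kappa-|p_0|)\geq(2+|p_0|)^{-1}$. Hence $\mathcal B\subset D$, which gives (b) and the first part of (a). At $(x_0,p_0)$,
\[
V_p=\big(\phi(x_0)-(1-\alpha)\tau\big)\na F(p_0)/F_0,
\]
so $|V_p|\leq(\kappa')^\theta\leq2/\eta$. Since $\delta/a\geq4/\eta$ by \eqref{eq:b} and $\eta\leq1$, the second part of (a) follows.

\medskip
\noindent\emph{Condition (c).} On $B_{1/\Theta}(p_0)$ we have $|\na\log F|\leq\Theta$, and so $F\leq eF_0$. Lemma \ref{lem:ode} then gives $|D^2V|+|D^3V|\leq C(1+|p_0|)^C\leq\Theta$ in $\mathcal B$.

\medskip
\noindent\emph{Condition (d).} Since $D^2(F^{1-\alpha})\leq(1-\alpha)F^{-\alpha}D^2F$, at $(x_0,p_0)$ we have
\[
V_{pp}\geq\big(\phi(x_0)-(1-\alpha)\tau\big)\frac{D^2F(p_0)}{F_0}\geq\frac{c\,\alpha\tau}{1+|p_0|}\,I\geq\Theta^{-1}I .
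\]
The first of these inequalities also gives $(\det V_{pp})^{1/d}\geq\phi(x_0)-(1-\alpha)\tau$. Next, $V_{xx}\leq0$ at $(x_0,p_0)$, because $w(\cdot,p_0)$ is concave and $w-W$ has an interior minimum there. We can therefore apply Minkowski's determinant inequality to the sum of non-negative matrices
\[
-D^2\phi(x_0)=-V_{xx}+\tfrac12\beta^2F_0^{-\alpha}\,(-D^2\phi)(\beta x_0).
\]
By \eqref{eq:phi}, this yields $\phi(x_0)\geq(\det(-V_{xx}))^{1/d}+\beta^2\tau$. Consequently
\[
(\det V_{pp})^{1/d}-(\det(-V_{xx}))^{1/d}\geq(\beta^2-1+\alpha)\tau=\frac{\alpha\tau}2\geq\Theta^{-1}.
\]

\medskip
Proposition \ref{prop:touch} and \eqref{eq:scal} now give
\[
r\max(1,1/a)\geq\Theta^{-N}=cF_0^{-1/2}.
\]
If $a\geq1$, then $r^2\geq c/F_0\geq c/E_d(\kappa)$. If $a<1$, then $r\geq cbF_0^{1/2}\geq c\,\delta/E_d(\kappa)$. This completes the proof. \qed

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

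On the segment, $\psi$ lies above its supporting affine functions at the two endpoints. Averaging them with weights $1-s$ and $s$ shows that the gap to the chord at $(1-s)X_0+sX_1$ is at most $s(1-s)(z_1-z_0)\cdot(X_1-X_0)$. Thus $\eps\leq\ell|z_0-z_1|/2$. If $\psi$ is affine on the segment, then $\eps=0$. In both cases \eqref{eq:plane} gives
\[
\zeta\geq c\,\delta\exp\Big(-\frac{\pi\sqrt\lambda K}{2|X_0-X_1|}\Big),
\]
which is \eqref{eq:cor}.

Now let $h=0$ and $z\in\pa\psi(\Omega^\delta)$. The set $\pa\psi^*(z)$ is convex, it meets the open set $\Omega^\delta$, and $\psi$ is affine on it. By the first part it contains no segment, so it is a single point. Since $\Omega^\delta$ is convex, \eqref{eq:cor} applies to $X_i=\na\psi^*(z_i)$ with $K=\mathrm{diam}\,\pa\psi(\Omega)$. \qed

\section{Proof of Theorem \ref{th:opt}}\label{sec:ex}

By the scaling \eqref{eq:norm}, and after multiplying both measures by a constant, we may assume $\lambda_1=\lambda_2=1$, $\ell=\ell_d$, $L=\kappa$ and $\delta\leq\ell_d$. We define the examples on $Q$. They are Lipschitz, so they extend to convex functions on $\RR^n$. A box with sides at least $h_i$ splits into boxes with sides in $[h_i,2h_i]$, and it suffices to check Assumption \ref{ass} on the latter (our measures $\mu$ are absolutely continuous).

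\subsection{Absolutely continuous measures}

We perturb $\phi F$ in the opposite direction. For $|x|\leq\ell_d$ and $|p|\leq\kappa$, set
\[
g=\frac F{F(\kappa)}\leq1,\qquad G=gF,\qquad H=F-\frac G8,\qquad\chi=a_0\Big(\frac12+\ell_d^2-|x|^2\Big),
\]
where $a_0=1/(64\ell_d^2)$. Define
\[
W=b\,\big(\phi(x)H(p)+\chi(x)G(p)\big),\qquad b=\frac\delta{a_0F'(\kappa)}\leq\frac{C\delta}{E_d(\kappa)}.
\]
By concavity $\phi\geq1-|x|/\ell_d$, hence $a_0/2\leq\chi\leq a_0/2+\phi/32$. Lemma \ref{lem:ode} gives
\[
2gD^2F\leq D^2G\leq4gD^2F,\qquad\tfrac12D^2F\leq D^2H\leq(1-g/4)D^2F.
\]
With $\omega=(1-g/8)\phi+2a_0g$, we deduce that $0<W_{pp}\leq b\,\omega D^2F$. Also $-W_{xx}=b(-HD^2\phi+2a_0GI)>0$, and Minkowski's inequality yields
\begin{equation}\label{eq:super}
(\det(-W_{xx}))^{1/d}\geq b(\phi H+2a_0G)=b\,\omega F\geq(\det W_{pp})^{1/d}.
\end{equation}
The radial derivative in $p$ satisfies
\begin{equation}\label{eq:rad}
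\pa_sW=bF'\big((1-g/4)\phi+2g\chi\big)\geq\tfrac12b\,\omega F',
\end{equation}
and in particular $\pa_sW\geq\delta$ on $|p|=\kappa$. Define the convex function
\begin{equation}\label{eq:psi1}
\psi_1(x,t)=\max_{|p|\leq\kappa}\big(p\cdot t-W(x,p)\big).
\end{equation}
For $(x,t)\in Q$ the maximum is attained at the unique interior point $p$ with $W_p(x,p)=t$. So $\psi_1$ is smooth in $Q$, with
\[
\na\psi_1=(-W_x,p),\qquad\det D^2\psi_1=\frac{\det(-W_{xx})}{\det W_{pp}}\geq1 .
\]
Since $W\geq0$ and $W+|W_x|\leq CbF$, we have $\psi_1\leq\kappa|t|$, $\psi_1(x,0)=-W(x,0)\geq-Cb$ and $|q|\leq C\delta$. Taking $\mu$ and $\nu$ equal to the Lebesgue measure proves (i).

\subsection{A rough target measure}

Fix $s_0=s_0(d)$ with $s_0F'(s_0)\geq3F(s_0)$, and take $\kappa_0>s_0+1$. The numbers $k_H=s_0H'(s_0)/H(s_0)$ and $k_G=s_0G'(s_0)/G(s_0)$ lie in $[2,C]$. For $s\leq s_0$, replace $H$ by $H(s_0)(s/s_0)^{k_H}$ and $G$ by $G(s_0)(s/s_0)^{k_G}$, and call $\tilde W$ the resulting function.

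This function is $C^1$, non-negative, concave in $x$ and strictly convex in $p$. It vanishes for $p=0$, and $\tilde W_p$ is $Cb$-Lipschitz in $p$ on $\bar B_{s_0+1}$. Define $\psi_2$ from $\tilde W$ as in \eqref{eq:psi1}. Then $\psi_2\in C^1(Q)$, $\psi_2(x,0)=0$, the bounds on $p$ and $q$ persist, and $t=\tilde W_p(x,p)$ for $p=\na_t\psi_2(x,t)$. On the open set where $|p|>s_0$ we have $\psi_2=\psi_1$.

Let $\mu$ be the Lebesgue measure on $Q$ and $\nu=(\na\psi_2)_\#\mu$, so that \eqref{eq:ineq} holds. Let $h_2=C_2b$, and let $R'$ be a box with sides in $[h_2,2h_2]$. If $R'\subset\{|p|>s_0\}$, then $\nu(R')\leq|R'|$ because $\det D^2\psi_1\geq1$. Otherwise, provided $2\sqrt n\,h_2\leq1$, the projection $\Sigma$ of $R'$ on the $p$ variables lies in $\bar B_{s_0+1}$, and
\[
\nu(R')\leq\int_{B_{\ell_d}}|\tilde W_p(x,\Sigma)|\,dx\leq Cb^dh_2^d .
\]
We choose $C_2$ so that the right side is at most $h_2^{2d}\leq|R'|$, and then $\kappa_0$ so large that $2\sqrt n\,h_2\leq1$. This proves (ii).

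\subsection{A rough source measure}

Let $S=S(d)$ be large, $\Lambda=F(S)$ and $\kappa_0\geq S$. The constants below are independent of $S$ until $S$ is fixed. Set
\[
u=\psi_1+\Lambda b\,(|x|^2-\ell_d^2),\qquad\psi_3=\max(u,0),\qquad Z=Q\cap\{u\leq0\}.
\]
Then $\psi_3(x,0)=0$ and $\psi_3\leq\kappa|t|$. Let $\nu$ be the Lebesgue measure and $\mu=\mathbf 1_{Q\setminus Z}\det D^2u\,dX$, so that \eqref{eq:ineq} holds.

The function $u$ corresponds to $W+\Lambda b(\ell_d^2-|x|^2)$ in \eqref{eq:psi1}. By \eqref{eq:super} and Minkowski's inequality,
\[
(\det D^2u)^{1/d}\geq1+\frac{2\Lambda}{\omega F}.
\]
Since $|t|=\pa_sW$, and $F\leq CF'$ for $s\geq1$, \eqref{eq:rad} gives $\omega F\leq C(1+|t|/b)$. So there is $c_1=c_1(d)>0$ such that, for large $S$,
\[
\det D^2u\geq2\qquad\mbox{in }Q\cap\{|t|\leq2c_1\Lambda b\}.
\]
On the other hand, testing \eqref{eq:psi1} with $p=St/|t|$ gives $u\geq S|t|-C\Lambda b$. Therefore $Z\subset\{|t|\leq C\Lambda b/S\}$.

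Let $h_1=c_1\Lambda b/(2\sqrt n)$, and let $R\subset Q$ be a box with sides in $[h_1,2h_1]$. If $R$ misses $Z$, then $\mu(R)\geq|R|$. If $R$ meets $Z$ and $S$ is large, then $R\subset\{|t|\leq2c_1\Lambda b\}$ and
\[
|R\cap Z|\leq Ch_1^d(\Lambda b/S)^d\leq|R|/2 .
\]
Thus $\mu(R)\geq2|R\setminus Z|\geq|R|$. With $S$ now fixed, we have $h_1\leq Cb$, $|p|\leq\kappa$ and $|q|\leq C\delta$. This proves (iii). \qed

\subsection{Consequences in the plane}\label{sec:conseq}

Take any of the three examples with $d=1$ and $\delta\leq\ell/(2\kappa)$, and consider the segment with endpoints $(\pm(\ell-\delta),0)$. Its neighborhood $U_\delta$ lies in $Q$, and we may take $K=2L+C\lambda^{-1/2}\delta$. Then
\[
\frac{\pi\sqrt\lambda K}{4(\ell-\delta)}\leq\kappa+C,
\]
while the left side of \eqref{eq:plane} is at most $C\delta e^{-\kappa}$. So \eqref{eq:plane} is attained up to a constant factor, for every $\kappa\geq\kappa_0$.

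The modulus in Corollary \ref{cor} is also optimal on a fixed domain. Take example (i) with $\lambda=L=1$ and $\delta=\ell$ small. Extend it to $\RR^2$ with the same Lipschitz constant and add $\frac12\max(|X|^2-\ell^2,0)$. The result is unchanged in $B_\ell$, satisfies $\det D^2\psi\geq1$ in $\RR^2$, and has Lipschitz constant at most $C$ in $B_1$. Its gradients at the points $(\pm\ell/2,0)$ differ by at most $C\ell e^{-\pi/(2\ell)}$.

\appendix

\section{Proof of Lemma \ref{lem:ode}}\label{app:ode}

The radial equation for $F$ is $F''(F'/s)^{d-1}=F^d$. With $F(s)=f(s^2)$ it becomes
\[
2f'(\xi)=\Big(d\int_0^1f(\xi v^2)^d\,v^{d-1}\,dv\Big)^{1/d},\qquad f(0)=1 .
\]
The right side is Lipschitz in $f$ for the supremum norm. Picard iteration gives a unique solution on $[0,\infty)$, and it is smooth because the integral is positive. The same equation with the opposite sign defines $\phi$, which is smooth up to and including its first zero. This zero exists because $\phi$ is concave and strictly decreasing as long as it is positive.

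The equation gives $((F')^{d+1})'=s^{d-1}(F^{d+1})'$, hence $(F')^{d+1}\leq s^{d-1}F^{d+1}$. This is the bound $F'\leq s^\theta F$, and it implies
\[
FF''=s^{d-1}F^{d+1}/(F')^{d-1}\geq(F')^2 .
\]
Thus $\na F\otimes\na F\leq FD^2F$, and $y=F'/F$ is non-decreasing. Since $2f'\leq f$ and $F''(0)=1$, we get $c\min(s,1)\leq y\leq s$, and so $F\geq ce^{cs}$. The eigenvalues of $D^2F$ are $(s/y)^{d-1}F$ in the radial direction and $(y/s)F$ in the others. The bounds on $D^2F$ follow, and the bound on $D^3F$ follows by differentiating these expressions for $s\geq1$.

Finally, $y$ solves $y'+y^2-(s/y)^{d-1}=0$. Let
\[
y_0=s^\theta-\frac\theta{(d+1)s}.
\]
Since $(d-1)(1-\theta)=2\theta$, we find
\[
y_0'=\theta s^{\theta-1}+O(s^{-2}),\qquad y_0^2-(s/y_0)^{d-1}=-\theta s^{\theta-1}+O(s^{-2}).
\]
Subtracting the two equations gives $(y-y_0)'+k(s)(y-y_0)=O(s^{-2})$, where $k\geq y+y_0\geq1$ for large $s$. Hence $y-y_0=O(s^{-2})$, and
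\[
\log F(s)=\frac{s^{1+\theta}}{1+\theta}-\frac\theta{d+1}\log s+O(1)\qquad\mbox{as }s\to\infty.
\]
As $1+\theta=\frac{2d}{d+1}$ and $\theta-\frac\theta{d+1}=\frac{d(d-1)}{(d+1)^2}$, the comparisons with $E_d$ follow. \qed

\section{Subspaces of dimension larger than $n/2$}\label{app:large}

The following extends to rough measures the power law obtained for smooth functions in \cite[Theorem 1.6]{JMM}.

\begin{proposition}\label{prop:large}
Let $n=d+m$ with $d\geq m\geq1$, and let $Q\subset\Omega$. Assume \eqref{eq:ineq}, \eqref{eq:L}, Assumption \ref{ass}, and $|p|\leq L$ on $\pa\psi(Q)$. Put $\gamma=\max\{\eps/L,h_1,\ell h_2/L\}$. If $h_1\leq c\ell$, $h_2\leq L$ and $\gamma\leq c\delta$, then
\[
\ell^{2d}\leq C\lambda L^n\gamma^{d-m}.
\]
For $d>m$ this is attained up to a constant factor, with any two of $\eps,h_1,h_2$ equal to zero.
\end{proposition}

\begin{proof}
Let $\gamma'$ be slightly larger than $\gamma$, and let
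\[
R=\Big[-\frac\ell{2\sqrt d},\frac\ell{2\sqrt d}\Big]^d\times[-\gamma',\gamma']^m\subset Q.
\]
For $|x|<\ell$ and $|t|\leq\sqrt m\,\gamma'$ we have $|\psi|\leq\eps+L|t|\leq CL\gamma'$. By convexity in $x$, $|q|\leq CL\gamma'/\ell$ on $\pa\psi(R)$. So $\pa\psi(R)$ lies in a box with $d$ sides of length $CL\gamma'/\ell$ and $m$ sides of length $2L$. Assumption \ref{ass} applies to both boxes, and \eqref{eq:ineq} gives $\ell^d(\gamma')^m\leq C\lambda(L\gamma'/\ell)^dL^m$. Letting $\gamma'\to\gamma$ proves the estimate.

Now let $d>m$. For $j\in\{0,1\}$, $|x|<1$ and $p\in B_1^m$, set
\[
W=(2-|x|^2)\big[(1-|p|^2)^{-m-1}-j\big],\qquad\Psi(x,t)=\sup_{|p|<1}\big(p\cdot t-W(x,p)\big).
\]
We have $\det W_{pp}\leq C(1-|p|^2)^{-(m+1)^2}$ and $d\geq m+1$. Hence $\det D^2\Psi\geq c$ everywhere if $j=0$, and where $|p|\geq1/2$ if $j=1$. Given $0<\Gamma\ll\min(\ell,\delta)$, let
\[
\psi=L\Gamma\,\Psi(x/\ell,t/\Gamma),\qquad\lambda=C\ell^{2d}L^{-n}\Gamma^{m-d}.
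\]
For $j=0$ we get $\det D^2\psi\geq1/\lambda$ and $\eps=2L\Gamma$.

For $j=1$ we get $\eps=0$, and $\det D^2\psi\geq2/\lambda$ outside the region $\{|p|\leq L/2\}$, which lies in $\{|t|\leq C\Gamma\}$. With $\nu=\lambda_2\,dz$ and $\mu=\lambda_2\det D^2\psi\,dX$, Assumption \ref{ass} holds with $h_2=0$ and $h_1=C\Gamma$. Indeed, for $C$ large, a box with sides at least $h_1$ has half of its volume outside that region.

Finally, still with $j=1$, take $\mu=dX/\lambda_1$ on $Q$, $\nu=(\na\psi)_\#\mu$ and $h_2=CL\Gamma/\ell$. Let $R'$ have sides in $[h_2,2h_2]$. Its part in $\{|p|>L/2\}$ has mass at most $\lambda_2|R'|/2$. As in Section \ref{sec:ex}, the rest has mass at most $C\lambda_1^{-1}\ell^d(\Gamma h_2/L)^m$, which is at most $\lambda_2h_2^n/2$ if the constant in $h_2$ is large. In all three cases $\gamma\leq C\Gamma$, so $\lambda L^n\gamma^{d-m}\leq C\ell^{2d}$.
\end{proof}

\end{document}
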